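# A short proof of Hariya's pathwise extension of Bougerol's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hariya showed that a certain anticipative transform of Brownian motion is again a Brownian motion. At the terminal time this is Bougerol's identity. We prove his theorem, in its stronger joint form, from Itô's formula and Girsanov's theorem for bounded adapted drifts. The Matsumoto–Yor conditional law, on which the original proof rests, is not used and follows as a corollary.

## 1. The theorem

Fix $t>0$ and $x\in\mathbb R$. For a path $\phi\in\mathcal C=C([0,t];\mathbb R)$ and $z\in\mathbb R$, set

$$
A_s(\phi)=\int_0^s e^{2\phi_u}\,du,\qquad Z_s(\phi)=e^{-\phi_s}A_s(\phi),\qquad
\mathbb T_z(\phi)(s)=\phi_s-\log\Big\{1+\frac{A_s(\phi)}{A_t(\phi)}(e^z-1)\Big\}.
$$

Let $B,\beta,\hat B$ be independent standard Brownian motions. Write $A_s=A_s(B)$ and $Z_s=Z_s(B)$, and define

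$$
\xi=\operatorname{Argsh}\big(e^{B_t}\sinh x+\beta(A_t)\big)-x,\qquad X=\mathbb T_{B_t-\xi}(B).
$$

For $\ell,\mu>0$, the first time $s$ at which $\hat B_s+\mu s=\ell$ has the probability density [10, §3.5.C]

$$
g_{\ell,\mu}(v)=\frac{\ell}{\sqrt{2\pi v^3}}\exp\Big\{-\frac{(\ell-\mu v)^2}{2v}\Big\},\qquad v>0 .
$$

Write $g(\phi,v)$ for this density when $\ell=\cosh(x+\phi_t)$ and $\mu=(\cosh x)/Z_t(\phi)$.

**Theorem** (Hariya [7, Theorems 1.1 and 3.1]). *The process $X$ is a standard Brownian motion on $[0,t]$. More precisely, for every measurable $F\ge0$ on $\mathcal C\times(0,\infty)$,*

$$
\mathbb E\,F(X,A_t)=\mathbb E\int_0^\infty F(B,v)\,g(B,v)\,dv. \tag{1}
$$

*That is, $(X,A_t)\overset d=(B,T)$, where $T$ is the first time $s$ at which $\hat B_s+s(\cosh x)/Z_t=\cosh(x+B_t)$.*

### Previous work

Since $X_t=\xi$, the theorem contains the identity $e^{B_t}\sinh x+\beta(A_t)\overset d=\sinh(x+B_t)$. This is due to Bougerol [3] for $x=0$ and to Alili and Gruet [1] in general. Alili and Dufresne gave a short proof of the one-dimensional statement [4, Appendix].

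The only earlier proof of the process statement that I know is Hariya's. It combines two results:

* the theorem of Matsumoto and Yor [11, Proposition 1.7] giving the conditional law of $B_t$ given $(Z_s)_{s\le t}$, which comes from their exponential analogue of Pitman's theorem;
* a two-dimensional identity for generalized inverse Gaussian variables [6, Proposition 2.3(ii)].

It then reconstructs the path from $Z$ and its endpoint. The sequels [8, 9] also rely on the Matsumoto–Yor theorem. A related change of variables for Brownian bridges is proved by Malliavin calculus in [2, Appendix B].

### What is new

The contribution is the proof. The transform $X$ anticipates only through one real parameter, and the independent variable $\beta(A_t)$ gives that parameter a conditional density. By Tonelli's theorem we may therefore treat the parameter as a constant, and the transform becomes adapted. Both sides of (1) describe probability measures, so an inequality suffices. Thus we need no integrability estimate, although the drift can explode.

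The proof uses neither of the two results above, nor Bougerol's identity, time reversal or path reconstruction.

Two of its ingredients have precedents, and both are proved below. The adapted transforms (2) were studied for $\alpha>0$ by Donati-Martin, Matsumoto and Yor, and our Lemma is a one-sided relative of their formula [5, Theorem 1.5]. The hyperbolic identity in (5) appears in [7, Section 4], where it is used to draw a consequence from the theorem.

## 2. Proof of the theorem

For a constant $\alpha\in\mathbb R$, and as long as $1+\alpha A_s>0$, put

$$
X^\alpha_s=B_s-\log(1+\alpha A_s)=B_s-\int_0^s\theta_u\,du,
\qquad \theta_s=\frac{\alpha e^{2B_s}}{1+\alpha A_s}=\alpha e^{B_s+X^\alpha_s}. \tag{2}
$$

These processes are defined on all of $[0,t]$ on the event $D_\alpha=\{1+\alpha A_t>0\}$. Since $e^{2X^\alpha_s}$ is the derivative of $A_s/(1+\alpha A_s)$, on $D_\alpha$ we have

$$
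\frac1{A_s(X^\alpha)}=\frac1{A_s}+\alpha,\qquad Z_s(X^\alpha)=Z_s\qquad(0<s\le t). \tag{3}
$$

**Lemma.** *Let $M_\alpha=e^{(\theta_t-\alpha)/2}/(1+\alpha A_t)$ on $D_\alpha$. For every measurable $H\ge0$ on $\mathcal C$,*

$$
\mathbb E\big[H(X^\alpha)M_\alpha;\,D_\alpha\big]\le \mathbb E\,H(B). \tag{4}
$$

*Proof.* Itô's formula gives $d\theta_s=2\theta_s\,dB_s+(2\theta_s-\theta_s^2)\,ds$, with $\theta_0=\alpha$. Hence, on $D_\alpha$,

$$
\int_0^t\theta_s\,dB_s-\frac12\int_0^t\theta_s^2\,ds=\frac{\theta_t-\alpha}2-\int_0^t\theta_s\,ds=\log M_\alpha .
$$

For $n>|\alpha|$ let $\sigma_n=\inf\{s:|\theta_s|\ge n\}$. Since $|\theta_s|\to\infty$ if $1+\alpha A_s$ reaches $0$, the events $\{\sigma_n>t\}$ increase to $D_\alpha$.

Apply Girsanov's theorem [10, §3.5] to the bounded drift $\theta\mathbf 1_{[0,\sigma_n)}$. Under the new measure, $Y^n_s=B_s-\int_0^{s\wedge\sigma_n}\theta_u\,du$ is a Brownian motion on $[0,t]$. On $\{\sigma_n>t\}$, we have $Y^n=X^\alpha$ and the Girsanov density equals $M_\alpha$. Discarding the complement of this event gives

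$$
\mathbb E\big[H(X^\alpha)M_\alpha;\,\sigma_n>t\big]\le\mathbb E\,H(B).
$$

Monotone convergence gives (4). ∎

**The density of the parameter.** By definition, $X=X^\Lambda$ with $\Lambda=(e^{B_t-\xi}-1)/A_t$. Condition on $B$, and abbreviate

$$
a=A_t,\qquad b=B_t,\qquad c=X^\alpha_t=b-\log(1+\alpha a),
$$

$$
S=\sinh(x+c)-e^b\sinh x,\qquad C=\cosh(x+c)-e^b\cosh x .
$$

The map $\alpha\mapsto S$ is a decreasing diffeomorphism from $(-1/a,\infty)$ onto $\mathbb R$. It sends $\Lambda$ to $\beta(a)$, which is centred Gaussian with variance $a$. So $\Lambda$ has the conditional density

$$
p(\alpha)=\frac{a\cosh(x+c)}{1+\alpha a}\cdot\frac{e^{-S^2/(2a)}}{\sqrt{2\pi a}},\qquad \alpha>-1/a .
$$

Since $C\pm S=e^{\pm x}(e^{\pm c}-e^b)$,

$$
C^2-S^2=(e^{b-c}-1)(e^{b+c}-1)=a(\theta_t-\alpha). \tag{5}
$$

Also $a/Z_t(X^\alpha)=e^b$ by (3). Therefore

$$
p(\alpha)=M_\alpha\,a^2\,\frac{\cosh(x+c)}{\sqrt{2\pi a^3}}\,e^{-C^2/(2a)}=M_\alpha\,A_t^2\,g(X^\alpha,A_t). \tag{6}
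$$

**Integration over the parameter.** For $\alpha<1/A_t(\phi)$ define

$$
H_\alpha(\phi)=F(\phi,v)\,v^2g(\phi,v),\qquad\text{where}\quad\frac1v=\frac1{A_t(\phi)}-\alpha ,
$$

and set $H_\alpha(\phi)=0$ otherwise. When $\phi=X^\alpha$, (3) gives $v=A_t$. Use in turn Tonelli's theorem, (6), the Lemma, and the substitution $d\alpha=dv/v^2$:

$$
\begin{aligned}
\mathbb E\,F(X,A_t)
&=\int_{\mathbb R}\mathbb E\big[F(X^\alpha,A_t)\,p(\alpha);\,D_\alpha\big]\,d\alpha
=\int_{\mathbb R}\mathbb E\big[H_\alpha(X^\alpha)M_\alpha;\,D_\alpha\big]\,d\alpha\\
&\le \mathbb E\int_{\mathbb R}H_\alpha(B)\,d\alpha
=\mathbb E\int_0^\infty F(B,v)\,g(B,v)\,dv .
\end{aligned} \tag{7}
$$

The first and last members are integrals of $F$ against probability measures. Applying the inequality to the indicator of a set and to that of its complement shows that these measures are equal. This proves (1). Taking $F$ independent of $v$ shows that $X$ is a Brownian motion. ∎

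## 3. Consequences

The proof of the theorem is complete. This section shows that the same computation gives the other theorems of [7], and also the Matsumoto–Yor law.

The identities (3) hold for any continuous path $\phi$ in place of $B$. With $\alpha=(e^z-1)/A_t(\phi)$ they give

$$
A_t(\mathbb T_z\phi)=e^{-z}A_t(\phi),\qquad Z(\mathbb T_z\phi)=Z(\phi),\qquad \mathbb T_{z'}\mathbb T_z=\mathbb T_{z+z'}. \tag{8}
$$

For the last identity, both sides add $(e^{z+z'}-1)/A_t(\phi)$ to $1/A_s(\phi)$, and $A(\phi)$ determines $\phi$.

### 3.1. The other identity in [7, Theorem 3.1]

Apply the map $(\phi,v)\mapsto(\mathbb T_z\phi,z)$, where $z=\log(A_t(\phi)/v)$, to both sides of $(X,A_t)\overset d=(B,T)$. By (8),

$$
(B,\ \xi-B_t)\overset d=\big(\mathbb T_{\log(A_t/T)}(B),\ \log(A_t/T)\big).
$$

### 3.2. The Girsanov-type formula [7, Theorem 1.2]

*For every $z\in\mathbb R$ and every measurable $\Phi\ge0$,*

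$$
\mathbb E\,\Phi(\mathbb T_zB)=\mathbb E\Big[\Phi(B)\exp\Big\{\frac{\cosh B_t-\cosh(B_t+z)}{Z_t}\Big\}\Big].
$$

*Proof.* Let $h(\phi)=(\cosh\phi_t)/Z_t(\phi)$. By (5) and (3), $(\theta_t-\alpha)/2=h(B)-h(X^\alpha)$. We now know that equality holds in (7). Given a measurable $G\ge0$ on $\mathcal C\times\mathbb R$, take there

$$
F(\phi,v)=\frac{G\big(\phi,\log(v/A_t(\phi))\big)}{v\,g(\phi,v)} .
$$

Substitute $e^z=1+\alpha A_t$ in the third member of (7), and $e^z=v/A_t$ in the last. This gives

$$
\int_{\mathbb R}\mathbb E\big[G(\mathbb T_zB,z)\,e^{h(B)-h(\mathbb T_zB)}\big]\,dz=\int_{\mathbb R}\mathbb E\,G(B,z)\,dz. \tag{9}
$$

Take $G=\mathbf 1_{U\times I}$, where $I$ is a bounded interval and $U$ ranges over a countable algebra generating the Borel sets of $\mathcal C$. It follows that, for almost every $z$,

$$
\mathbb E\big[\mathbf 1_U(\mathbb T_zB)\,e^{h(B)-h(\mathbb T_zB)}\big]=\mathbb P(B\in U)
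$$

for all these $U$, and hence for all Borel $U$. Equivalently, $\mathbb T_z$ preserves the measure $\nu(d\phi)=e^{h(\phi)}\,\mathbb P(B\in d\phi)$.

By (8), the $z$ with this property form a subgroup of $\mathbb R$. Its complement is null, so it is all of $\mathbb R$. Applying the invariance to the function $\Phi\,e^{-h\circ\mathbb T_{-z}}$ gives the formula. ∎

### 3.3. The Matsumoto–Yor law without drift [11, Proposition 1.7]

*Given $(Z_s)_{s\le t}$, the variable $B_t$ has density $k_{Z_t}$, where $k_r$ is the probability density on $\mathbb R$ proportional to $e^{-(\cosh y)/r}$.*

*Proof.* For measurable $\Phi,f\ge0$, take

$$
G(\phi,z)=\Phi(Z(\phi))\,f(\phi_t+z)\,k_{Z_t(\phi)}(\phi_t+z)
$$

in (9). The integrand on the left becomes $\Phi(Z)f(B_t)k_{Z_t}(B_t-z)$. Integrating in $z$ gives

$$
\mathbb E\big[\Phi(Z)f(B_t)\big]=\mathbb E\Big[\Phi(Z)\int_{\mathbb R}f(y)k_{Z_t}(y)\,dy\Big].\qquad ∎
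$$

### 3.4. The variant with drift [7, Theorem 1.3]

*Let $B^{(\mu)}_s=B_s+\mu s$, with associated functionals $A^{(\mu)}$ and $Z^{(\mu)}$, and let $\varepsilon$ be an independent uniform sign. Then*

$$
\Big(\mathbb T_{B^{(1)}_t-\operatorname{Argsh}\beta(A^{(1)}_t)}(B^{(1)}),\ e^{-2B^{(1)}_t}A^{(1)}_t\Big)\overset d=\big(B^{(\varepsilon)},\,T'\big),
$$

*where $T'$ is the first time $s$ at which $\hat B_s+s(\cosh B^{(\varepsilon)}_t)/Z^{(\varepsilon)}_t=1$.*

*Proof.* Take $x=0$, and test the left side against a product $\Phi\otimes f$ of nonnegative measurable functions. Note that $e^{B_t}=A_t/Z_t(X)$. By the Cameron–Martin formula and (1), the expectation is

$$
e^{-t/2}\,\mathbb E\big[e^{B_t}\Phi(X)f(e^{-2B_t}A_t)\big]
=e^{-t/2}\,\mathbb E\Big[\Phi(B)\int_0^\infty \mu v\,f\Big(\frac1{\mu^2v}\Big)g_{\ell,\mu}(v)\,dv\Big],
$$

with $\ell=\cosh B_t$ and $\mu=1/Z_t$. The substitution $w=1/(\mu^2v)$ turns the inner integral into $\ell\int_0^\infty f(w)g_{1,\ell\mu}(w)\,dw$. Finally, $e^{-t/2}\cosh\phi_t$ is the density of the law of $B^{(\varepsilon)}$ with respect to Wiener measure. ∎

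### 3.5. Stopping times

Hariya remarks [7, Section 6] that $t$ may be replaced in the theorem by a stopping time $\tau=\tau(Z)$ of the natural filtration of $Z$, with $0<\tau<\infty$ almost surely. Our proof covers this case, with paths now carrying their lifetimes.

In the Lemma, stop the drift at $\sigma_n\wedge n$, so that $Y^n$ is a Brownian motion on $[0,\infty)$ under the new measure. On $\{\tau<\sigma_n\wedge n\}$, the paths $Z(Y^n)$ and $Z$ agree beyond time $\tau$, by (3). Galmarino's test then gives $\tau(Z(Y^n))=\tau(Z)$ on that event. Hence (4) holds with $\tau$ in place of $t$. The rest of Section 2 uses only pathwise identities, conditioning on $B$ and Tonelli's theorem, so it is unchanged.
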